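\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\title{Amenable fusion modules and invariant traces for arbitrary coideals of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson-Sackaney and Vainerman related coamenability of the quasi-regular representation of a coideal to amenability of its fusion module, assuming that the codual has a relatively invariant integral. We prove this equivalence for all coideals, and more generally for all actions of discrete quantum groups on products of matrix algebras. It follows from a two-sided estimate between the norms of characters and of fusion operators. We then show that such an action has an invariant state if and only if it has an invariant tracial state, with no Kac type assumption. In particular, a discrete quantum group is amenable if and only if it preserves a tracial state whenever it acts on a unital $C^*$-algebra which has one. As examples, we give a coideal whose codual has no relatively invariant integral, and a coideal for which the two norms differ.
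\end{abstract}

\section{Introduction}

Amenability of fusion algebras was defined by Hiai and Izumi \cite{HI98}. For a compact quantum group (CQG) $G$, amenability of the fusion algebra of $\Rep(G)$ with its classical dimension function is equivalent to coamenability of $G$ \cite{B99,K08}. By the theorem of Tomatsu \cite{T06} and Blanchard--Vaes \cite{BV02}, it is also equivalent to amenability of the dual discrete quantum group (DQG) $\hat G$.

Anderson-Sackaney and Vainerman \cite{ASV23} studied the relative version of these equivalences. A coideal $\cO(H\backslash G)\subseteq\cO(G)$ has a codual $l^\infty(\hat H)\subseteq l^\infty(\hat G)$, whose irreducible representations form the basis of a \emph{fusion module}. Each $u\in\Rep(G)$, of dimension $n_u$, acts on this module by an operator $\Gamma_u$, and the module is amenable when $\|\Gamma_u\|=n_u$ for all $u$. If $l^\infty(\hat H)$ is $g$-integrable, that is, has a $g$-invariant integral in the sense of \cite{DCDT}, they construct a quasi-regular representation $\lambda_H^g$ of $\cO(G)$. Their main theorem \cite[Theorem 1.1]{ASV23} states that $\lambda^g_H$ weakly contains the counit exactly when the fusion module is amenable. If in addition $H$ is of Kac type, they show that this is equivalent to the existence of a $\hat G$-invariant state on $l^\infty(\hat H)$ \cite[Theorem 1.2]{ASV23}.

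The relation between invariant states and weak containment is now understood in great generality. De Commer and De Ro \cite{DCDR} proved that an equivariant inclusion of $\sigma$-finite von Neumann algebras over a DQG is amenable if and only if it is strongly amenable. For the inclusion $\mathbb C\subseteq N$, this says that $N$ has an invariant state exactly when Vaes' standard implementation \cite{V01} weakly contains the trivial representation. See \cite{DSV17,Kr26} for more on this implementation, and \cite{ASV26} for an approach to coideals through quantum hypergroups. As far as we know, the criterion in terms of fusion rules has remained restricted to relatively integrable coduals.

Here we remove this restriction. We work with a \emph{discrete $\hat G$-space}, by which we mean a product $N$ of matrix algebras with an action of $\hat G$. An explicit formula, involving no integral, defines a quasi-regular representation $\lambda_N$ of $\cO(G)$. For $N=l^\infty(\hat H)$ we denote it by $\lambda_H$, and we call $H$ \emph{coamenable} if $\epsilon_G\prec\lambda_H$. Whenever $\lambda_H^g$ is defined, it is unitarily equivalent to $\lambda_H$ (Proposition~\ref{compare}). Write $\chi(u)$ for the character of $u$ and $\rho_u$ for its Woronowicz matrix, and put
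$$d_s(u)=\big(\Tr(\rho_u^s)\Tr(\rho_u^{-s})\big)^{1/2}.$$
Our main theorem is the following.

\begin{theorem}\label{main}
Let $G$ be a CQG and $N$ a discrete $\hat G$-space. For all $u\in\Rep(G)$ and $s>0$,
\begin{equation}\label{twosided}
\|\Gamma_u\|\left(\frac{\|\Gamma_u\|}{d_s(u)}\right)^{1/(2s)}\le\|\lambda_N(\chi(u))\|\le\|\Gamma_u\|.
\end{equation}
Moreover, $\epsilon_G\prec\lambda_N$ if and only if the fusion module of $N$ is amenable. In particular, for every coideal $\cO(H\backslash G)$, coamenability of $H$ is equivalent to amenability of the associated fusion module.
\end{theorem}

There are coideals whose coduals are not $g$-integrable for any $g$ (Example~\ref{nonintegrable}), so the last assertion is already a strict extension of \cite[Theorem 1.1]{ASV23}. A different proof is also needed. The argument in \cite{ASV23} passes through the equality $\|\lambda^g_H(\chi(u))\|=\|\Gamma_u\|$, and Example~\ref{strict} shows that this equality can fail. Our proof does not use it, and so also repairs the $g$-integrable case.

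The main point is the lower bound in \eqref{twosided}. The operator $\lambda_N(\chi(u))$ is a sum over the edges of the fusion graph, and each edge carries a modular weight. Reversing an edge inverts its weight, so the weights disappear from a suitable geometric mean. What remains is controlled by $\rho_u$ alone, and when $\|\Gamma_u\|=n_u$ the loss vanishes as $s\to0$.

The lower bound is obtained on vectors which define traces on $N$. This leads to our second result. Let $E$ be the centre-valued trace of $N$.

\begin{theorem}\label{duality}
Let $G$ be a CQG and $N$ a discrete $\hat G$-space, for instance the codual of any coideal. The following are equivalent:
\begin{enumerate}
\item $N$ has a $\hat G$-invariant state;
\item $\epsilon_G\prec\lambda_N$;
\item the fusion module of $N$ is amenable;
\item the fusion module of $N$ satisfies the F\o lner condition;
\item $N$ has a $\hat G$-invariant tracial state.
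\end{enumerate}
In fact, if $m$ is a $\hat G$-invariant state on $N$, then so is $m\circ E$.
\end{theorem}

In view of \cite{DCDR} we claim no novelty for the equivalence of (1) and (2), although we include a short proof. The equivalence of (3) and (4) is a standard isoperimetric argument. The new statements are the link between these two pairs of conditions, condition (5), and the last assertion. The last two are of interest even for $N=l^\infty(\hat G)$: when $G$ is not of Kac type, the Haar weights of $\hat G$ are not traces, and yet an invariant mean can always be replaced by a tracial one. We deduce a fixed point characterization of amenability for traces on arbitrary unital $C^*$-algebras (Corollary~\ref{fixedpoint}) and a cogrowth criterion for coideals (Corollary~\ref{cogrowth}).

\section{Preliminaries}

\subsection{Compact and discrete quantum groups}

We refer to \cite[Chapter 1]{NT13} for the facts in this subsection. Inner products are linear in the first variable. The usual and the normalized trace of a matrix are denoted by $\Tr$ and $\tr$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the norms defined by $\Tr$.

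Let $(\cO(G),\Delta_G,\epsilon_G,S_G)$ be the Hopf $*$-algebra of a CQG $G$. We write $u\in\Rep(G)$ for a nonzero finite dimensional unitary representation $u=\sum e_{ij}\otimes u_{ij}\in B(H_u)\otimes\cO(G)$, and put $n_u=\dim H_u$ and $\chi(u)=\sum_iu_{ii}$. The tensor product $u\otimes w$ has coefficients $u_{ij}w_{kl}$. The coefficients of the irreducible representations form a basis of $\cO(G)$.

Each $u$ has a positive invertible operator $\rho_u\in B(H_u)$. These operators commute with intertwiners and satisfy $\rho_{u\otimes w}=\rho_u\otimes\rho_w$. \emph{We always use an orthonormal basis $(e_i)$ of $H_u$ with $\rho_ue_i=\rho_ie_i$.} Then
$$S_G^2(u_{ij})=\rho_i\rho_j^{-1}u_{ij},\qquad\Tr(\rho_u)=\Tr(\rho_u^{-1}),$$
and these properties determine $\rho_u$ when $u$ is irreducible. The conjugate of $u$ is the unitary representation given, in a basis $(\bar e_i)$, by
$$\bar u_{ij}=(\rho_i/\rho_j)^{1/2}u_{ij}^*,\qquad\rho_{\bar u}\bar e_i=\rho_i^{-1}\bar e_i.$$
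We have $\bar{\bar u}=u$ and $\chi(\bar u)=\chi(u)^*$, and the vector $R_u=\sum_i\rho_i^{-1/2}\bar e_i\otimes e_i$ is invariant under $\bar u\otimes u$. The function $s\mapsto\log d_s(u)$ is smooth and even, and $d_0(u)=n_u$. Hence
\begin{equation}\label{limit}
\lim_{s\to0}\big(n_u/d_s(u)\big)^{1/(2s)}=1.
\end{equation}

Products of matrix algebras will always be $l^\infty$-products. We regard an element $x$ of $l^\infty(\hat G)=\prod_{u\in\Irr(G)}B(H_u)$ as the functional on $\cO(G)$ with $\langle x,u_{ij}\rangle=(x_u)_{ij}$, and use this formula to define $x_u$ for reducible $u$.

For unital $*$-representations of $\cO(G)$, the notation $\pi'\prec\pi$ means that $\|\pi'(a)\|\le\|\pi(a)\|$ for all $a$. A net $(\xi_k)$ of unit vectors is \emph{almost invariant} for $\pi$ if $\|\pi(a)\xi_k-\epsilon_G(a)\xi_k\|\to0$ for all $a\in\cO(G)$. For a unit vector $\xi$, unitarity of $u$ gives
\begin{equation}\label{defect}
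\sum_{i,j}\|\pi(u_{ij})\xi-\delta_{ij}\xi\|^2=2\big(n_u-\operatorname{Re}\langle\pi(\chi(u))\xi,\xi\rangle\big).
\end{equation}
We will use the following form of Kesten's criterion (cf.\ \cite{B99,K08,ASV23}).

\begin{lemma}\label{kesten}
The following are equivalent: \textup{(i)} $\epsilon_G\prec\pi$; \textup{(ii)} $\|\pi(\chi(u))\|=n_u$ for all $u\in\Rep(G)$; \textup{(iii)} $\pi$ has an almost invariant net.
\end{lemma}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii). Any finite set of irreducibles is contained in a representation of the form $w=\bar u\otimes u$. The operator $\pi(\chi(w))$ is positive of norm $n_w$, so \eqref{defect} for $w$ can be made arbitrarily small.
\end{proof}

\subsection{Actions and coideals}

An \emph{action} of $\hat G$ on a unital $C^*$-algebra $B$ is a unital right $\cO(G)$-module structure $\tl$ on $B$ such that all the maps
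$$\theta_u:B\to B(H_u)\otimes B,\qquad\theta_u(x)=\sum_{i,j}e_{ij}\otimes(x\tl u_{ij}),$$
are unital $*$-homomorphisms. These maps are the components of the usual coaction. A state $m$ is \emph{$\hat G$-invariant} if $m(x\tl a)=\epsilon_G(a)m(x)$ for all $x\in B$ and $a\in\cO(G)$.

\begin{definition}
A \emph{discrete $\hat G$-space} is a nonzero von Neumann algebra $N=\prod_{\alpha\in I}B(H_\alpha)$, where $0<n_\alpha=\dim H_\alpha<\infty$, with an action of $\hat G$ for which all the $\theta_u$ are normal.
\end{definition}

We assume neither that $I$ is countable nor that the action is ergodic. The basic example is $l^\infty(\hat G)$ with $\langle x\tl a,b\rangle=\langle x,ab\rangle$, and $\hat G$ is \emph{amenable} if this action has an invariant state.

A \emph{coideal} is a unital $*$-subalgebra $A=\cO(H\backslash G)$ of $\cO(G)$ with $\Delta_G(A)\subseteq A\otimes\cO(G)$. We recall its structure from \cite{Ch18,DCDT}; see also \cite[Section 2.2]{ASV23}. Put $A_+=A\cap\ker\epsilon_G$. The left $\cO(G)$-module $\cO(H)=\cO(G)/\cO(G)A_+$ is a cosemisimple quotient coalgebra of $\cO(G)$, and $\Irr(H)$ denotes its set of simple comodules. The \emph{codual} $l^\infty(\hat H)$ consists of the elements of $l^\infty(\hat G)$ which vanish on $\cO(G)A_+$. It is a von Neumann subalgebra, stable under $\tl$ and isomorphic to $\prod_{\alpha\in\Irr(H)}B(H_\alpha)$. So it is a discrete $\hat G$-space. Finally,
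\begin{equation}\label{recover}
A=\{a\in\cO(G):(x\otimes id)\Delta_G(a)=\langle x,1\rangle a\text{ for all }x\in l^\infty(\hat H)\}.
\end{equation}
One calls $\hat H$ \emph{amenable} if $l^\infty(\hat H)$ has a $\hat G$-invariant state.

\section{Fusion modules of discrete quantum spaces}

From now on $N=\prod_{\alpha\in I}B(H_\alpha)$ is a discrete $\hat G$-space. We identify $\alpha\in I$ with the representation $x\mapsto x_\alpha$, and write $1_\alpha$ for the unit of $B(H_\alpha)$.

\subsection{The weighted fusion graph}

For a representation $\pi$ of $N$, put $u\circ\pi=(id\otimes\pi)\theta_u$. This operation is functorial in both variables, and $(u\otimes w)\circ\pi=u\circ(w\circ\pi)$. The representation $u\circ\alpha$ is normal and finite dimensional, so it is a finite direct sum of elements of $I$. The multiplicity of $\beta$ is
$$c^\beta_{u,\alpha}=\dim\Mor(\beta,u\circ\alpha),$$
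and $\Mor(\beta,u\circ\alpha)$ is a Hilbert space with $\langle v,y\rangle1_\beta=y^*v$. We write its elements as $v=\sum_ie_i\otimes v_i$, where $v_i:H_\beta\to H_\alpha$. Frobenius reciprocity is the antilinear map $\Phi:\Mor(\beta,u\circ\alpha)\to\Mor(\alpha,\bar u\circ\beta)$ given by
$$\Phi v=(1\otimes v^*)(R_u\otimes1_\alpha)=\sum_i\rho_i^{-1/2}\bar e_i\otimes v_i^*.$$
Its inverse is the same map for $\bar u$. Hence there is a positive invertible operator $T_u^{\alpha\beta}$ on $\Mor(\beta,u\circ\alpha)$ with
\begin{equation}\label{T}
\langle T_u^{\alpha\beta}v,y\rangle1_\alpha=(\Phi v)^*(\Phi y)=\sum_i\rho_i^{-1}v_iy_i^*.
\end{equation}

Choose an orthonormal basis of eigenvectors of $T_u^{\alpha\beta}$. We call its elements the \emph{$u$-edges} $v:\alpha\to\beta$, and call the eigenvalue $t_v>0$ the \emph{weight} of $v$. Weighted graphs of this kind were used by De Commer and Yamashita \cite{DCY15} to classify the quantum homogeneous spaces of $SU_q(2)$.

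\begin{lemma}\label{edges}
Let $u\in\Rep(G)$.
\begin{enumerate}
\item[\textup{(a)}] Every edge $v:\alpha\to\beta$ satisfies $\sum_iv_i^*v_i=1_\beta$. For $x\in N$,
$$(x\tl u_{ij})_\alpha=\sum_\beta\sum_{v:\alpha\to\beta}v_ix_\beta v_j^*.$$
\item[\textup{(b)}] For edges $v:\alpha\to\beta$ and $y:\alpha'\to\beta$, the sum $\sum_i\rho_i^{-1}v_iy_i^*$ equals $t_v1_\alpha$ if $v=y$, and is zero otherwise.
\item[\textup{(c)}] The vectors $\bar v=t_v^{-1/2}\Phi v$, for $v:\alpha\to\beta$, form a system of $\bar u$-edges $\beta\to\alpha$, and $t_{\bar v}=t_v^{-1}$. In particular,
$$c^\alpha_{\bar u,\beta}=c^\beta_{u,\alpha},\qquad\det T_{\bar u}^{\beta\alpha}=(\det T_u^{\alpha\beta})^{-1},$$
and only finitely many $u$-edges start or end at a given vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges starting at $\alpha$ are isometries which decompose $u\circ\alpha$ into irreducibles. This is (a). In (b), the sum is the intertwiner $(\Phi v)^*(\Phi y)$ from $\alpha'$ to $\alpha$. It vanishes if $\alpha\ne\alpha'$, and is given by \eqref{T} otherwise. Thus the $\bar v$ form an orthonormal basis of $\Mor(\alpha,\bar u\circ\beta)$. Their images $\Phi\bar v=t_v^{-1/2}v$ are orthogonal, with squared norms $t_v^{-1}$, which proves (c).
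\end{proof}

\subsection{Amenability and the F\o lner condition}

The \emph{fusion module} of $N$ has basis $I$, structure constants $c^\beta_{u,\alpha}$ and dimension function $\alpha\mapsto n_\alpha$. Put $\Gamma_u\delta_\alpha=\sum_\beta c^\beta_{u,\alpha}\delta_\beta$. Since $\sum_\beta c^\beta_{u,\alpha}n_\beta=n_un_\alpha$, Lemma~\ref{edges}(c) and the Schur test show that $\Gamma_u$ is bounded on $l^2(I)$, with
$$\|\Gamma_u\|\le n_u,\qquad\Gamma_u^*=\Gamma_{\bar u},\qquad\Gamma_{u\otimes w}=\Gamma_u\Gamma_w.$$
If $u\cong\bar u$, then $\Gamma_u$ is symmetric with nonnegative entries. So its norm is the supremum of $\langle\Gamma_uf,f\rangle$ over finitely supported unit vectors $f\ge0$.

Following \cite[Definition 3.4]{ASV23}, the module is \emph{amenable} if $\|\sum_u\mu(u)n_u^{-1}\Gamma_u\|=1$ for every probability measure $\mu$ on $\Irr(G)$. The operators $n_w^{-1}\Gamma_w$, $w\in\Rep(G)$, are norm dense among these averages. Therefore amenability means that
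\begin{equation}\label{amenable}
\|\Gamma_u\|=n_u\quad\text{for all }u\in\Rep(G).
\end{equation}

For a finite nonempty set $F\subseteq I$, let
$$|F|=\sum_{\alpha\in F}n_\alpha^2,\qquad|\partial_uF|=\sum_{\alpha\in F,\ \beta\notin F}c^\beta_{u,\alpha}n_\alpha n_\beta.$$
The module satisfies the \emph{F\o lner condition} if $\inf_F|\partial_uF|/|F|=0$ for every $u\in\Rep(G)$. The next result is proved as for fusion algebras \cite{HI98,K08}.

\begin{proposition}\label{folner}
The fusion module of $N$ is amenable if and only if it satisfies the F\o lner condition.
\end{proposition}

\begin{proof}
The unit vector $f=|F|^{-1/2}\sum_{\alpha\in F}n_\alpha\delta_\alpha$ satisfies $\langle\Gamma_uf,f\rangle=n_u-|\partial_uF|/|F|$. So the F\o lner condition implies \eqref{amenable}.

For the converse, we may replace $u$ by $u\oplus\bar u$. Take a finitely supported unit vector $f\ge0$ with $Z=\langle\Gamma_uf,f\rangle$ close to $n_u$. Put $h_\alpha=f(\alpha)/n_\alpha$ and $b_{\alpha\beta}=c^\beta_{u,\alpha}n_\alpha n_\beta$, so that $\sum b_{\alpha\beta}(h_\alpha\pm h_\beta)^2=2(n_u\pm Z)$. The sets $F_r=\{\alpha:h_\alpha^2>r\}$ satisfy $\int_0^\infty|F_r|\,dr=1$ and, by the Cauchy--Schwarz inequality,
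$$\int_0^\infty|\partial_uF_r|\,dr=\frac12\sum_{\alpha,\beta}b_{\alpha\beta}|h_\alpha^2-h_\beta^2|\le(n_u^2-Z^2)^{1/2}.$$
Hence $|\partial_uF_r|\le(n_u^2-Z^2)^{1/2}|F_r|$ for some nonempty $F_r$.
\end{proof}

\subsection{Examples}\label{examples}

\textbf{1.} Let $N=l^\infty(\hat H)$ be the codual of a coideal $A$. Then $I=\Irr(H)$, and we recover the fusion module of \cite[Section 3.2]{ASV23}. There is a distinguished one dimensional element $o\in I$, namely $x\mapsto\langle x,1\rangle$, and $u\circ o$ is the representation $x\mapsto x_u$. Put $V_u=\Mor(o,u\circ o)\subseteq H_u$. The map $(x\otimes id)\Delta_G$ sends $\sum_i\bar\zeta_iu_{ij}$ to the same expression with $\zeta$ replaced by $x_u^*\zeta$. So \eqref{recover} gives
\begin{equation}\label{Vu}
V_u=\Big\{\zeta\in H_u:\sum_i\bar\zeta_iu_{ij}\in A\text{ for all }j\Big\}.
\end{equation}
In particular, $c^o_{u,o}=\dim\operatorname{Hom}_G(H_u,A)$. By \eqref{T}, $T_u^{oo}$ is the compression of $\rho_u^{-1}$ to $V_u$.

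\medskip\noindent
\textbf{2.} Let $K$ be a CQG, $G=K^{cop}\times K$, and let $A=\Delta_K(\cO(K))$ be the \emph{diagonal coideal}. Its codual is $g$-integrable for a suitable $g$ \cite[Proposition 4.8]{ASV23}. For $u\in\Irr(K)$, the matrix $\tilde u_{ij}=(\rho_j/\rho_i)^{1/2}u_{ji}$ is the adjoint of $\bar u$. It is an irreducible unitary representation of $K^{cop}$, and $\rho_{\tilde u}=\rho_u$ because the antipode of $K^{cop}$ is $S_K^{-1}$. Let $u'\in\Irr(G)$ be the outer tensor product of $\tilde u$ and $u$, so that $\rho_{u'}=\rho_u\otimes\rho_u$. The coefficients of $u'$ which lie in $A$ are spanned by the elements
$$\Delta_K(u_{jl})=\rho_j^{-1/2}\sum_k\rho_k^{1/2}\,\tilde u_{kj}\otimes u_{kl}.$$
By \eqref{Vu} there is exactly one $u'$-edge $o\to o$, and
\begin{equation}\label{loop}
v=\Tr(\rho_u)^{-1/2}\sum_k\rho_k^{1/2}e_k\otimes e_k,\qquad t_v=\frac{\Tr(\rho_u^{-1})}{\Tr(\rho_u)}=1.
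\end{equation}

We also need the fusion rules. The map $b\otimes c\mapsto(1\otimes b)\Delta_K(c)$ is a linear bijection onto $\cO(G)$ which takes $\cO(K)\otimes\ker\epsilon_K$ onto $\cO(G)A_+$. The coalgebra map $a\otimes b\mapsto bS_K^{-1}(a)$ sends $(1\otimes b)\Delta_K(c)$ to $\epsilon_K(c)b$. It therefore identifies $\cO(H)$ with $\cO(K)$, with module structure $(a\otimes b)\cdot c=bcS_K^{-1}(a)$. So $I=\Irr(K)$. The character of $u'\circ\alpha$ is $\chi(u')\cdot\chi(\alpha)=\chi(u)\chi(\alpha)\chi(\bar u)$, and hence
\begin{equation}\label{diagrules}
u'\circ\alpha\cong u\otimes\alpha\otimes\bar u.
\end{equation}

\section{Quasi-regular representations and coamenability}

\subsection{The quasi-regular representation}

Let $c_{00}(N)$ be the space of finitely supported elements of $N$, and let $l^2(N)$ be its completion for $\langle\xi,\eta\rangle=\sum_\alpha\Tr(\eta_\alpha^*\xi_\alpha)$. The algebra $N$ acts on $l^2(N)$ by left multiplication. The following construction is modelled on the standard implementation \cite{V01}, but we verify directly everything that we use.

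\begin{proposition}\label{quasiregular}
There is a unital $*$-representation $\lambda_N$ of $\cO(G)$ on $l^2(N)$ such that, for every $u\in\Rep(G)$ and every choice of edges,
\begin{align}
(\lambda_N(u_{ij})\xi)_\beta&=\sum_\alpha\sum_{v:\alpha\to\beta}(\rho_it_v)^{-1/2}\,v_j^*\xi_\alpha v_i,\label{lambda}\\
(\lambda_N(u_{ij}^*)\xi)_\alpha&=\sum_\beta\sum_{v:\alpha\to\beta}(\rho_it_v)^{-1/2}\,v_j\xi_\beta v_i^*.\label{lambdastar}
\end{align}
It implements the action: for $x\in N$,
\begin{equation}\label{covariance}
x\tl u_{ij}=\sum_k\lambda_N(u_{ki})^*\,x\,\lambda_N(u_{kj}).
\end{equation}
\end{proposition}

\begin{proof}
We first work on $c_{00}(N)$. For $\zeta\in H_u$ and $v\in\Mor(\beta,u\circ\alpha)$, put $v_\zeta=\sum_i\bar\zeta_iv_i$. Formula \eqref{lambda} assigns to the coefficient $\sum\bar\zeta_i\zeta'_ju_{ij}$ the operator whose block from $\alpha$ to $\beta$ is
$$\xi\mapsto\sum_v(v_{\zeta'})^*\,\xi\,\big((T_u^{\alpha\beta})^{-1/2}v\big)_{\rho_u^{-1/2}\zeta}.$$
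This sum is the same for all orthonormal bases of $\Mor(\beta,u\circ\alpha)$, and is unchanged under unitary equivalences of $u$. It is compatible with direct sums, because a decomposition of $u$ splits $\rho_u$, the intertwiner spaces and the operators $T_u^{\alpha\beta}$. So, if we define a linear map $\lambda_N$ by \eqref{lambda} on the coefficients of irreducibles, then \eqref{lambda} holds for all $u$. Clearly $\lambda_N(1)=1$.

Let $y:\alpha\to\beta$ run over the $w$-edges starting at $\alpha$, and let $v:\beta\to\gamma$ run over the $u$-edges. The isometries $z=(1\otimes y)v$ decompose $(u\otimes w)\circ\alpha$, and have components $z_{(i,k)}=y_kv_i$. Two applications of Lemma~\ref{edges}(b) show that they form a system of $(u\otimes w)$-edges, with $t_z=t_vt_y$. Since
$$z_{(j,l)}^*\,\xi_\alpha\,z_{(i,k)}=v_j^*(y_l^*\xi_\alpha y_k)v_i,$$
we obtain $\lambda_N(u_{ij}w_{kl})=\lambda_N(u_{ij})\lambda_N(w_{kl})$.

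Next apply \eqref{lambda} to $u_{ij}^*=(\rho_j/\rho_i)^{1/2}\bar u_{ij}$, using the edges $\bar v$. They have components $\bar v_i=(\rho_it_v)^{-1/2}v_i^*$ and weights $t_v^{-1}$. The result is \eqref{lambdastar}, which is the adjoint of \eqref{lambda}. Thus $\lambda_N$ is a $*$-representation on $c_{00}(N)$. It is bounded because $\sum_iu_{ij}^*u_{ij}=1$.

Finally, the right hand side of \eqref{covariance}, applied to $\xi$, has $\alpha$-component
$$\sum_{\beta,\alpha'}\ \sum_{v:\alpha\to\beta}\ \sum_{y:\alpha'\to\beta}(t_vt_y)^{-1/2}\,v_ix_\beta y_j^*\xi_{\alpha'}\sum_k\rho_k^{-1}y_kv_k^*.$$
By parts (b) and (a) of Lemma~\ref{edges}, this is $(x\tl u_{ij})_\alpha\xi_\alpha$.
\end{proof}

\begin{definition}
We call $\lambda_N$ the \emph{quasi-regular representation} of $N$. For a coideal $\cO(H\backslash G)$ we write $\lambda_H=\lambda_{l^\infty(\hat H)}$, and say that $H$ is \emph{coamenable} if $\epsilon_G\prec\lambda_H$.
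\end{definition}

Let us compare this with the definition in \cite{ASV23}. Let $N=l^\infty(\hat H)$, and let $g:\cO(G)\to\mathbb C$ be a unital homomorphism. A \emph{$g$-invariant integral} is a nonzero positive functional $\psi$ on $c_{00}(N)$ with $\psi(x\tl a)=g(a)\psi(x)$. If it exists, then $\psi$ is faithful and the matrices $g_u=[g(u_{ij})]$ are positive and invertible (\cite[Theorem 1.11]{DCDT}; see \cite[Theorem 4.2 and Remark 4.3]{ASV23}). With $\eta_\psi$ the GNS map of $\psi$, the representation of \cite[Definition 4.5]{ASV23} is
$$\lambda_H^g(a)\eta_\psi(x)=\eta_\psi\big(x\tl(id\otimes g^{-1/2})\Delta_G(S_G^{-1}(a))\big),$$
and $H$ is called $g$-coamenable if $\epsilon_G\prec\lambda_H^g$.

\begin{proposition}\label{compare}
If $l^\infty(\hat H)$ is $g$-integrable, then $\lambda_H^g$ is unitarily equivalent to $\lambda_H$. In particular, $H$ is $g$-coamenable if and only if it is coamenable. Moreover, $g_u\rho_u^{-1}\zeta=T_u^{oo}\zeta$ for all $\zeta\in V_u$.
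\end{proposition}

\begin{proof}
Write $\psi(x)=\sum_\alpha\Tr(D_\alpha x_\alpha)$ with $D_\alpha$ positive and invertible. Since $g\circ S_G^2=g$, the matrices $g_u$ and $\rho_u$ commute, so we may assume that $g_ue_i=g_ie_i$. By Lemma~\ref{edges}(a), $g$-invariance of $\psi$ says that
$$\sum_{\alpha'}\sum_{y:\alpha'\to\beta}y_j^*D_{\alpha'}y_i=\delta_{ij}g_iD_\beta.$$
Fix an edge $v:\alpha\to\beta$, multiply on the left by $\rho_j^{-1}v_j$, and sum over $j$. Lemma~\ref{edges}(b) gives
$$t_vD_\alpha v_i=g_i\rho_i^{-1}v_iD_\beta.$$
For $\alpha=\beta=o$ this is the last assertion. In general, taking adjoints and square roots, we get $(\rho_it_v)^{-1/2}D_\beta^{1/2}v_i^*=g_i^{-1/2}v_i^*D_\alpha^{1/2}$. So \eqref{lambdastar} becomes
$$\lambda_H(u_{ij}^*)(xD^{1/2})=g_i^{-1/2}(x\tl u_{ji})D^{1/2},\qquad x\in c_{00}(N).$$
On the other hand $S_G^{-1}(u_{ij}^*)=u_{ji}$, so that $\lambda_H^g(u_{ij}^*)\eta_\psi(x)=g_i^{-1/2}\eta_\psi(x\tl u_{ji})$. The unitary $\eta_\psi(x)\mapsto xD^{1/2}$ therefore intertwines the two representations.
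\end{proof}

\subsection{Coamenability and amenable fusion modules}

We pass between $l^2(N)$ and $l^2(I)$ by two norm preserving maps. For $\xi\in l^2(N)$ and $f\in l^2(I)$, put
$$\xi^\flat(\alpha)=\|\xi_\alpha\|_2,\qquad(f^\sharp)_\alpha=f(\alpha)n_\alpha^{-1/2}1_\alpha.$$

\begin{lemma}\label{upper}
For $u\in\Rep(G)$ and $\xi,\eta\in l^2(N)$, we have
$$|\langle\lambda_N(\chi(u))\xi,\eta\rangle|\le\langle\Gamma_u\xi^\flat,\eta^\flat\rangle.$$
\end{lemma}

\begin{proof}
By \eqref{lambda}, an edge $v:\alpha\to\beta$ contributes to $\langle\lambda_N(\chi(u))\xi,\eta\rangle$ the sum of Hilbert--Schmidt inner products $\sum_i\langle(\rho_it_v)^{-1/2}\xi_\alpha v_i,\,v_i\eta_\beta\rangle$. Lemma~\ref{edges} gives
$$\sum_i(\rho_it_v)^{-1}\|\xi_\alpha v_i\|_2^2=\|\xi_\alpha\|_2^2,\qquad\sum_i\|v_i\eta_\beta\|_2^2=\|\eta_\beta\|_2^2.$$
So the contribution of $v$ has modulus at most $\xi^\flat(\alpha)\eta^\flat(\beta)$. Now sum over the edges.
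\end{proof}

The reverse estimate is the heart of the paper.

\begin{lemma}\label{lower}
Suppose $u\cong\bar u$. Let $f\ge0$ be a unit vector in $l^2(I)$, and put $Z=\langle\Gamma_uf,f\rangle$. Then, for every $s>0$,
$$\langle\lambda_N(\chi(u))f^\sharp,f^\sharp\rangle\ge Z\left(\frac Z{d_s(u)}\right)^{1/(2s)}.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $f$ is finitely supported, and by Lemma~\ref{upper} that $Z>0$. Note that $d_s(u)=\Tr(\rho_u^s)$, as $u\cong\bar u$. In every expression indexed by an edge $v$, we let $\alpha$ and $\beta$ denote its initial and final vertex.

Let $\mathcal E$ be the finite set of $u$-edges with both ends in the support of $f$. The numbers $\mu_v=f(\alpha)f(\beta)/Z$ form a probability measure on $\mathcal E$. For a family of positive numbers $x_v$, consider the geometric mean
$$M(x_v)=\prod_{v\in\mathcal E}x_v^{\mu_v}.$$
It is multiplicative and monotone, and $M(x_v)\le\sum_v\mu_vx_v$. The multiplicity $c^\beta_{u,\alpha}$ and the number $\det T_u^{\alpha\beta}=\prod_{v:\alpha\to\beta}t_v$ depend only on the equivalence class of $u$. Hence, by Lemma~\ref{edges}(c), $c^\beta_{u,\alpha}$ is symmetric and $\log\det T_u^{\alpha\beta}$ is antisymmetric in $(\alpha,\beta)$. Since $f(\alpha)f(\beta)$ is symmetric, it follows that
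\begin{equation}\label{cancel}
M(t_v)=1,\qquad M\big(k(\beta)/k(\alpha)\big)=1
\end{equation}
for every positive function $k$ on the support of $f$.

For each $u$-edge $v$, the numbers $p_v(i)=n_\beta^{-1}\Tr(v_i^*v_i)$ form a probability vector. Put
$$a_v=\sum_ip_v(i)\rho_i^{-1/2},\qquad b_v=\sum_ip_v(i)\rho_i^s.$$
Convexity of $r\mapsto r^{-2s}$ gives $a_v^{-2s}\le b_v$. By \eqref{lambda} and \eqref{cancel},
\begin{equation}\label{first}
\begin{split}
\langle\lambda_N(\chi(u))f^\sharp,f^\sharp\rangle&=Z\sum_{v\in\mathcal E}\mu_v\Big(\frac{n_\beta}{n_\alpha t_v}\Big)^{1/2}a_v\\
&\ge Z\,M(a_v)\ \ge\ Z\,M(b_v)^{-1/(2s)}.
\end{split}
\end{equation}

It remains to bound $M(b_v)$. Lemma~\ref{edges}(a) with $x=1$ shows that $\sum_\beta\sum_{v:\alpha\to\beta}v_iv_i^*=1_\alpha$ for all $\alpha$ and $i$. Take traces, multiply by $\rho_i^s$, and sum over $i$. This gives
$$\sum_\beta\sum_{v:\alpha\to\beta}\frac{n_\beta}{n_\alpha}b_v=\Tr(\rho_u^s).$$
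Now multiply by $f(\alpha)^2$, sum over $\alpha$, and discard the edges outside $\mathcal E$. Using \eqref{cancel} again, we obtain
$$\Tr(\rho_u^s)\ge Z\sum_{v\in\mathcal E}\mu_v\,\frac{f(\alpha)n_\beta}{f(\beta)n_\alpha}\,b_v\ge Z\,M(b_v).$$
Substituting this in \eqref{first} finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound in \eqref{twosided} follows from Lemma~\ref{upper}. If $u\cong\bar u$, the lower bound follows from Lemma~\ref{lower} by letting $Z$ tend to $\|\Gamma_u\|$. For general $u$, apply this to the self-conjugate representation $w=\bar u\otimes u$, and use
$$\|\lambda_N(\chi(w))\|=\|\lambda_N(\chi(u))\|^2,\qquad\|\Gamma_w\|=\|\Gamma_u\|^2,\qquad d_s(w)=d_s(u)^2.$$

If $\|\lambda_N(\chi(u))\|=n_u$, then $\|\Gamma_u\|=n_u$ by the upper bound. Conversely, if $\|\Gamma_u\|=n_u$, let $s\to0$ in the lower bound. By \eqref{limit} we get $\|\lambda_N(\chi(u))\|=n_u$. The remaining assertions now follow from Lemma~\ref{kesten} and \eqref{amenable}.
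\end{proof}

\subsection{Two examples}

The first example is a coideal to which the results of \cite{ASV23} on fusion modules do not apply.

\begin{example}\label{nonintegrable}
Let $K=SU_q(2)$ with $0<q<1$, and let $u$ be its fundamental representation, so that $\rho_u$ has eigenvalues $q$ and $q^{-1}$. Let $L=K^{cop}\times K$, with diagonal coideal $A_0$ and representation $u'$ as in Section~\ref{examples}. Define
$$\cO(G)=\big(\cO(L)\otimes\cO(L)\big)\rtimes\mathbb Z_2,\qquad A=A_0\otimes\cO(L),$$
where the generator $\sigma$ of $\mathbb Z_2$ is a group-like self-adjoint unitary implementing the flip. This Hopf $*$-algebra is generated by coefficients of unitary representations, so it defines a CQG $G$, and $A$ is a coideal. We claim that its codual is not $g$-integrable for any $g$.

Suppose it is. Let $w_1$ and $w_2$ be the copies of $u'$ in the first and the second tensor factor. All coefficients of $w_2$ lie in $A$, so $V_{w_2}=H_{w_2}$ and $T_{w_2}^{oo}=\rho_{w_2}^{-1}$. Proposition~\ref{compare} gives $g_{w_2}=1$. Since $g(\sigma a\sigma)=g(a)$, we also have $g_{w_1}=1$. By Proposition~\ref{compare} again, $V_{w_1}$ is invariant under $\rho_{w_1}^{-1}=\rho_u^{-1}\otimes\rho_u^{-1}$. But by \eqref{Vu}, $V_{w_1}$ is the line spanned by the vector in \eqref{loop}. That vector is not an eigenvector, since $q^2\ne q^{-2}$.
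\end{example}

The second example shows that \eqref{twosided} cannot be replaced by an equality of norms, even when a relatively invariant integral exists.

\begin{example}\label{strict}
Let $\cO(K)$ be the free product of $n$ copies of $\cO(SU_q(2))$, $0<q<1$, with fundamental representations $u_1,\dots,u_n$. Consider the diagonal coideal of $K^{cop}\times K$, and put $w=u_1'\oplus\dots\oplus u_n'$.

By \cite{W95}, the irreducible representations of $K$ are the alternating tensor products of nontrivial irreducibles of the factors. Write $k^j$ for the representation of spin $j/2$ of the $k$-th factor. This identifies $I=\Irr(K)$ with the set of words in $1,\dots,n$, and $o$ with the empty word. Let $l_k$ and $r_k$ be the isometries of $l^2(I)$ which add the letter $k$ on the left and on the right, and let $p$ be the projection onto $\mathbb C\delta_o$. By \eqref{diagrules} and the relation $l_k^*r_k=r_kl_k^*+p$,
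$$\Gamma_w=\sum_k(l_k+l_k^*)(r_k+r_k^*)=np+X+X^*+Y+Y^*,$$
where $X=\sum_kl_kr_k$ and $Y=\sum_kl_kr_k^*$. We have $X^*X=n$ and $Y^*Y\le1$. Hence
$$\|\Gamma_w\|\ge\langle\Gamma_w\delta_o,\delta_o\rangle=n,\qquad\|\Gamma_w-np\|\le2\sqrt n+2.$$

By \eqref{lambda} and \eqref{loop}, each of the $n$ loops at $o$ contributes the scalar $2/(q+q^{-1})$ to the $(o,o)$ block of $\lambda_H(\chi(w))$. The other edges have adjacency operator $\Gamma_w-np$, and the proof of Lemma~\ref{upper} applies to them edge by edge. Therefore
$$\|\lambda_H(\chi(w))\|\le\frac{2n}{q+q^{-1}}+2\sqrt n+2.$$
For large $n$ this is less than $\|\Gamma_w\|$; one can take $q=1/2$ and $n=121$. By Proposition~\ref{compare}, this contradicts the equality stated in \cite[Lemma 4.13]{ASV23}.

For large $n$ the ratio $\|\lambda_H(\chi(w))\|/\|\Gamma_w\|$ is less than $2q$. Letting $s\to\infty$ in \eqref{twosided} shows that it is at least $q$. So the ratio can be arbitrarily small, and in these examples our lower bound is sharp up to a factor of $2$.
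\end{example}

\section{Duality and invariant traces}

\subsection{Almost invariant states and vectors}

For a unit vector $\xi\in l^2(N)$, let $\omega_\xi(x)=\langle x\xi,\xi\rangle$. Every normal state of $N$ is of this form with $\xi\ge0$, meaning that all the $\xi_\alpha$ are positive. A net of states $(\omega_k)$ is \emph{almost invariant} if
$$\|\omega_k(\,\cdot\tl a)-\epsilon_G(a)\omega_k\|\to0\quad\text{for all }a\in\cO(G).$$
The weak$^*$ cluster points of such a net are invariant states.

The next lemma is the argument of Blanchard and Vaes \cite{BV02}, as reproduced in \cite{ASV23}, with the weights $t_v$ inserted; compare \cite{DSV17,DCDR}. It uses the Powers--St\o rmer inequality $\|X-Y\|_2^2\le\|X^2-Y^2\|_1$ for positive matrices \cite{PS70}.

\begin{lemma}\label{ps}
A net $(\xi_k)$ of positive unit vectors in $l^2(N)$ is almost invariant for $\lambda_N$ if and only if the net of states $(\omega_{\xi_k})$ is almost invariant.
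\end{lemma}

\begin{proof}
By \eqref{covariance}, $\omega_\xi(x\tl u_{ij})=\sum_l\langle x\lambda_N(u_{lj})\xi,\lambda_N(u_{li})\xi\rangle$. So almost invariant vectors give almost invariant states.

For the converse, fix a unit vector $\xi\ge0$ and $u\in\Rep(G)$. Define positive operators on $H_{\bar u}\otimes H_\beta$ by
$$X_\beta=\sum_\alpha\sum_{v:\alpha\to\beta}t_v^{1/2}\,\bar v\xi_\alpha\bar v^*,\qquad Y_\beta=\rho_{\bar u}^{1/2}\otimes\xi_\beta.$$
By \eqref{lambda}, the $(j,i)$ entry of $X_\beta-Y_\beta$ is $\rho_j^{-1/2}(\lambda_N(u_{ij})\xi-\delta_{ij}\xi)_\beta$. The $\bar v$ are isometries with orthogonal ranges, so the $(j,i)$ entry of $X_\beta^2-Y_\beta^2$ is
$$(\rho_i\rho_j)^{-1/2}\Big(\sum_\alpha\sum_{v:\alpha\to\beta}v_j^*\xi_\alpha^2v_i-\delta_{ij}\xi_\beta^2\Big).$$
By Lemma~\ref{edges}(a), the matrix in parentheses is the density, on the block $\beta$, of the functional $\omega_\xi(\,\cdot\tl u_{ij})-\delta_{ij}\omega_\xi$. Apply the Powers--St\o rmer inequality and sum over $\beta$. We obtain
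$$\sum_{i,j}\rho_j^{-1}\|\lambda_N(u_{ij})\xi-\delta_{ij}\xi\|^2\le\sum_{i,j}(\rho_i\rho_j)^{-1/2}\|\omega_\xi(\,\cdot\tl u_{ij})-\delta_{ij}\omega_\xi\|,$$
which proves the claim.
\end{proof}

\subsection{The duality theorem}

Recall that the centre-valued trace of $N$ is given by $E(x)_\alpha=\tr(x_\alpha)1_\alpha$.

\begin{proposition}\label{tracial}
If $(\xi_k)$ is almost invariant for $\lambda_N$, then so is the net $\eta_k=(\xi_k^\flat)^\sharp$. Moreover, $\eta_k\ge0$ and $\omega_{\eta_k}=\omega_{\xi_k}\circ E$.
\end{proposition}

\begin{proof}
Positivity is clear, and both states send $x$ to $\sum_\alpha\xi_k^\flat(\alpha)^2\tr(x_\alpha)$. Let $u\cong\bar u$. Lemma~\ref{upper} gives
$$n_u\ge\langle\Gamma_u\xi_k^\flat,\xi_k^\flat\rangle\ge|\langle\lambda_N(\chi(u))\xi_k,\xi_k\rangle|\longrightarrow n_u.$$
So, by Lemma~\ref{lower}, for every $s>0$,
$$\liminf_k\,\langle\lambda_N(\chi(u))\eta_k,\eta_k\rangle\ge n_u\big(n_u/d_s(u)\big)^{1/(2s)}.$$
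Letting $s\to0$ and using \eqref{limit}, we see that $\langle\lambda_N(\chi(u))\eta_k,\eta_k\rangle\to n_u$. Every representation is contained in a self-conjugate one, so \eqref{defect} shows that $(\eta_k)$ is almost invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
Conditions (2), (3) and (4) are equivalent by Theorem~\ref{main} and Proposition~\ref{folner}. Clearly (5) implies (1).

Assume (2). Lemma~\ref{kesten} provides an almost invariant net $(\xi_k)$. By Proposition~\ref{tracial} and Lemma~\ref{ps}, the tracial states $\omega_{\xi_k}\circ E$ are almost invariant. Any weak$^*$ cluster point satisfies (5).

Finally, let $m$ be an invariant state. We use Day's convexity argument. Fix $a_1,\dots,a_r\in\cO(G)$ and a convex weak$^*$ neighbourhood $U$ of $m$. As $\omega$ runs over the normal states in $U$, the tuples $(\omega(\,\cdot\tl a_l)-\epsilon_G(a_l)\omega)_{l\le r}$ form a convex subset of $N_*^r$. Normal states are weak$^*$ dense among all states, so $0$ lies in the weak closure of this set, and hence in its norm closure. We thus find positive unit vectors $\xi_k$ such that $(\omega_{\xi_k})$ is almost invariant and converges weak$^*$ to $m$. By Lemma~\ref{ps}, $(\xi_k)$ is almost invariant, which proves (2). As in the previous paragraph, the states $\omega_{\xi_k}\circ E$ are almost invariant. They converge weak$^*$ to $m\circ E$, so $m\circ E$ is invariant.
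\end{proof}

\begin{remark}
The blocks of $N$ cannot be allowed to be infinite dimensional. Let a nonamenable discrete group $\Lambda$ act on $B(l^2(\Lambda))$ by conjugation with the regular representation. There is a single block, so $\Gamma_u=n_u$ for all $u$. But an invariant state would restrict to an invariant mean on $l^\infty(\Lambda)$.
\end{remark}

\subsection{Applications}

An amenable group acting on a unital $C^*$-algebra fixes a point of the trace simplex, if that simplex is nonempty. For a DQG this argument is not available, because the convolution of a trace with a state of $l^\infty(\hat G)$ need not be a trace. The conclusion nevertheless holds.

\begin{corollary}\label{fixedpoint}
A DQG $\hat G$ is amenable if and only if every action of $\hat G$ on a unital $C^*$-algebra which has a tracial state admits a $\hat G$-invariant tracial state.
\end{corollary}

\begin{proof}
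Let $m$ be an invariant state on $l^\infty(\hat G)$, and let $\hat G$ act on a unital $C^*$-algebra $B$ with a tracial state $\tau$. Define a unital positive map $P:B\to l^\infty(\hat G)$ by $P(b)_u=(id\otimes\tau)\theta_u(b)$. Then $\langle P(b),a\rangle=\tau(b\tl a)$, so $P(b\tl a)=P(b)\tl a$. By Theorem~\ref{duality}, $m\circ E\circ P$ is an invariant state. It is tracial, because the components of $E\circ P$ are the traces $(\tr\otimes\tau)\theta_u$. For the converse, take $B=l^\infty(\hat G)$.
\end{proof}

For a compact matrix quantum group, amenability of $\hat H$ can be read off from the multiplicities of representations in the coideal, without knowing its product.

\begin{corollary}\label{cogrowth}
Suppose that $u\cong\bar u$ and that every irreducible representation of $G$ is contained in a tensor power of $u$. For any coideal $A=\cO(H\backslash G)$, $\hat H$ is amenable if and only if
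$$\lim_{k\to\infty}\big(\dim\operatorname{Hom}_G(H_u^{\otimes2k},A)\big)^{1/(2k)}=n_u.$$
\end{corollary}

\begin{proof}
By \eqref{Vu}, the dimension is $\|\Gamma_u^k\delta_o\|^2$, so the limit $r$ exists by the spectral theorem. Each $\alpha\in\Irr(H)$ occurs in some $u^{\otimes j}\circ o$. Then $\delta_\alpha\le\Gamma_u^j\delta_o$, and $\|\Gamma_u^k\delta_\alpha\|\le\|\Gamma_u^{k+j}\delta_o\|$. So the spectral measures of all the $\delta_\alpha$ are supported in $[-r,r]$, and $r=\|\Gamma_u\|$.

By Theorem~\ref{duality}, it remains to see that $\|\Gamma_u\|=n_u$ implies \eqref{amenable}. In this case $\|1+\Gamma_u\|=1+n_u$. Hence $\|\Gamma_w\|=n_w$ whenever $w$ is a multiple of a tensor power of $1\oplus u$. Every representation is contained in such a $w$, and the equality passes to subrepresentations by the triangle inequality.
\end{proof}

Lastly, the hereditary result \cite[Corollary 5.17]{ASV23} holds without its integrability and Kac type hypotheses. Let $\lambda_{\mathrm{reg}}$ be the GNS representation of the Haar state of $G$.

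\begin{corollary}
Let $\cO(H\backslash G)$ be any coideal. Then $G$ is coamenable if and only if the associated fusion module is amenable and $\lambda_H\prec\lambda_{\mathrm{reg}}$.
\end{corollary}

\begin{proof}
If $G$ is coamenable, then every $*$-representation of $\cO(G)$ is weakly contained in $\lambda_{\mathrm{reg}}$ \cite{BMT01}, and $\hat G$ is amenable \cite{T06}. An invariant state on $l^\infty(\hat G)$ restricts to one on $l^\infty(\hat H)$, so the fusion module is amenable by Theorem~\ref{duality}. Conversely, the two conditions and Theorem~\ref{main} give $\epsilon_G\prec\lambda_H\prec\lambda_{\mathrm{reg}}$.
\end{proof}

{\small
\begin{thebibliography}{BMT01}

\bibitem[ASV23]{ASV23} B.~Anderson-Sackaney and L.~Vainerman, \emph{Fusion modules and amenability of coideals of compact and discrete quantum groups}, arXiv:2308.01656. All references are to the version dated July 2, 2023.

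\bibitem[ASV26]{ASV26} B.~Anderson-Sackaney and L.~Vainerman, \emph{Operator algebraic quantum hypergroups}, arXiv:2610.21010.

\bibitem[Ba99]{B99} T.~Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. 509 (1999), 167--198.

\bibitem[BMT01]{BMT01} E.~B\'edos, G.~J.~Murphy and L.~Tuset, \emph{Co-amenability of compact quantum groups}, J. Geom. Phys. 40 (2001), 130--153.

\bibitem[BV02]{BV02} E.~Blanchard and S.~Vaes, \emph{A remark on amenability of discrete quantum groups}, preprint, 2002.

\bibitem[Ch18]{Ch18} A.~Chirvasitu, \emph{Relative Fourier transforms and expectations on coideal subalgebras}, J. Algebra 516 (2018), 271--297.

\bibitem[DSV17]{DSV17} M.~Daws, A.~Skalski and A.~Viselter, \emph{Around Property (T) for quantum groups}, Comm. Math. Phys. 353 (2017), 69--118.

\bibitem[DCDR]{DCDR} K.~De Commer and J.~De Ro, \emph{Amenable actions of compact and discrete quantum groups on von Neumann algebras}, arXiv:2408.05571.

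\bibitem[DCDT]{DCDT} K.~De Commer and J.~R.~Dzokou Talla, \emph{Invariant integrals on coideals and their Drinfeld doubles}, arXiv:2112.07476.

\bibitem[DCY15]{DCY15} K.~De Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. 708 (2015), 143--171.

\bibitem[HI98]{HI98} F.~Hiai and M.~Izumi, \emph{Amenability and strong amenability for fusion algebras with applications to subfactor theory}, Internat. J. Math. 9 (1998), 669--722.

\bibitem[Kr26]{Kr26} J.~Krajczok, \emph{Actions of quantum groups: the standard implementation and relatively invariant weights}, arXiv:2611.21776.

\bibitem[Ky08]{K08} D.~Kyed, \emph{$L^2$-Betti numbers of coamenable quantum groups}, M\"unster J. Math. 1 (2008), 143--179.

\bibitem[NT13]{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

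\bibitem[PS70]{PS70} R.~T.~Powers and E.~St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970), 1--33.

\bibitem[To06]{T06} R.~Tomatsu, \emph{Amenable discrete quantum groups}, J. Math. Soc. Japan 58 (2006), 949--964.

\bibitem[Va01]{V01} S.~Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. 180 (2001), 426--480.

\bibitem[Wa95]{W95} S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995), 671--692.

\end{thebibliography}
}
\end{document}
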